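\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\Mq}{M^{\mathit{quad}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A CR singular analogue of the Boggess--Polking theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Continuous CR functions on a generic submanifold extend holomorphically to
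a wedge whose directions are given by the Levi cone. We determine when
this remains true at a CR singularity of corank one of a smooth
submanifold of any codimension. It does unless the quadric model belongs
to one of two explicit families, and on each of those quadrics some CR
function extends to no wedge. At CR singularities of any corank, we give
a condition on the Levi form under which all continuous CR functions
extend to a fixed neighborhood. We give applications to polynomial hulls
and CR maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^N$ be a smooth real submanifold. A basic problem is to
decide when the continuous solutions of the tangential Cauchy--Riemann (CR)
equations on $M$ are boundary values of holomorphic functions. For generic
$M$, the answer to second order is the theorem of Boggess and
Polking~\cite{BP}, which generalizes that of Lewy: if the Levi cone has
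nonempty interior, then CR functions extend to a wedge in the directions of
this cone. The subject of this paper is the same problem at a CR singular
point.

In suitable affine coordinates
$Z=(z,t,w)\in\C^n\times\C^k\times\C^\gamma$ centered at a given point,
$M$ is defined by
\begin{equation}\label{eq:M}
\Im t=h(z,x),\qquad w=\rho(z,x),\qquad x=\Re t,
\end{equation}
where $h$ and $\rho$ are smooth and vanish to second order. The codimension
of $M$ is $d=k+2\gamma$. The \emph{corank} $\gamma$ is the complex
codimension of $T_0M+iT_0M$, so $\gamma=0$ means that $M$ is generic. In
codimensions 2 and 3, every CR singularity has corank one.

Put $s=(\Im t-h,\,w-\rho)\in\R^k\times\C^\gamma=\R^d$. The
\emph{Levi map} is
\begin{equation*}
\sL(v)=\sum_{j,l}\frac{\partial^2(h,\rho)}{\partial z_j\partial\bar z_l}(0)\,
v_j\bar v_l\in\R^d,\qquad v\in\C^n,
\end{equation*}
and the \emph{Levi cone} $\Gamma$ is the convex hull of its image. A
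\emph{wedge} is a set
\begin{equation*}
W(\Gamma',\delta)=\{\,|(z,x)|<\delta,\ |s|<\delta,\ s\in\Gamma'\,\},
\end{equation*}
where $\Gamma'\subset\R^d$ is a nonempty open convex cone. If
$\Gamma'=\R^d$, the wedge is a neighborhood of the origin. A function $f$
on $M$ \emph{extends} to the wedge if some holomorphic function on the wedge
is continuous up to the edge $M\cap\{|(z,x)|<\delta\}$ and equals $f$ there.
We write $\Gamma'\Subset\Gamma$ if $\overline{\Gamma'}\setminus\{0\}$ lies in
the interior of $\Gamma$. A \emph{CR function} is a continuous function
that satisfies the CR equations weakly at the generic points of $M$.

Much of what is known about extension at CR singularities concerns
real-analytic functions; see Harris~\cite{Harris} and
Lebl--Minor--Shroff--Son--Zhang~\cite{LMSSZ}. In codimension 2,
Lebl--Noell--Ravisankar~\cite{LNRSeveri} found the optimal condition on the
quadratic part of a real-analytic $M$ under which real-analytic CR
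functions extend. For smooth functions, they proved a Lewy theorem
in~\cite{LNRLewy} for nondegenerate $M\subset\C^n\times\R$, where the
extension stays in $\C^n\times\R$. They also showed there that the
Baouendi--Tr\`eves approximation theorem, on which the usual proofs of wedge
extension rest, can fail at a CR singularity. In~\cite{LNRHulls} they
compared several notions of CR function at such points and related
extension to disc hulls.

Suppose $\gamma=1$. The \emph{quadric model} of $M$ is
\begin{equation}\label{eq:quad}
\Mq\colon\qquad \Im t=H(z),\qquad
w=Q(z)=z^*Az+\overline{z^tBz}+z^tCz .
\end{equation}
Here $Q$ is the quadratic part of $\rho(z,0)$, the matrices $B$ and $C$ are
symmetric, and $H$ is the Hermitian part of the quadratic part of $h(z,0)$.
Thus $\sL(v)=(H(v),v^*Av)$. We call $Q$ \emph{exceptional} if, after a
linear change in $z$ and the subtraction of a holomorphic quadratic form,
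one of the following holds:
\begin{enumerate}[(1)]
\item $Q$ vanishes on the hyperplane $z_1=0$.
\item $Q=R(\Im z_1,\Im z_2)$, where $R\colon\R^2\to\C$ is a quadratic form
that maps the unit circle onto an ellipse surrounding $0$.
\end{enumerate}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be a smooth submanifold of any codimension given by \eqref{eq:M},
with $\gamma=1$ and $n\geq2$. Assume that the Levi cone $\Gamma$ has
nonempty interior and that $Q$ is not exceptional. Then for every
neighborhood $U$ of $0$ in $M$ and every $\Gamma'\Subset\Gamma$, there is a
$\delta>0$ such that every CR function on $U$ extends to
$W(\Gamma',\delta)$.

In particular, if $\Gamma=\R^d$, then all CR functions on $U$ extend
holomorphically to a fixed neighborhood of the origin.
\end{thm}

There is no assumption of ellipticity, of general position, or on the size
of the CR singular set. No weaker hypothesis on the quadric model suffices.

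\begin{thm}\label{thm:sharp}
Let $\Mq$ be given by \eqref{eq:quad}, with $n\geq2$ and
$\bar\partial Q\not\equiv0$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma$ has nonempty interior and $Q$ is not exceptional.
\item On every smooth $M$ with quadric model $\Mq$, each CR function
defined near $0$ extends to some wedge.
\item Each CR function on $\Mq$ extends to some wedge.
\end{enumerate}
\end{thm}

\begin{remark}
In both exceptional cases $\operatorname{rank}A\leq2$. Hence the
Boggess--Polking theorem holds without change at every corank-one CR
singularity with $\operatorname{rank}A\geq3$.
\end{remark}

To treat higher corank, let $\sN$ be the space of \emph{conormals}, the
linear forms $\xi=-i\sigma\cdot t+\tau\cdot w$ with $\sigma\in\R^k$ and
$\tau\in\C^\gamma$. It is dual to $\R^d$ by
$\langle\xi,(s',s'')\rangle=\sigma\cdot s'+\Re(\tau\cdot s'')$. The
\emph{complex conormals} form the subspace $\sN^c=\{\sigma=0\}$. Write
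$\sL_\xi$ for the Hermitian form $\langle\xi,\sL\rangle$.

\begin{thm}\label{thm:corank}
Let $M$ be a smooth submanifold given by \eqref{eq:M}, with $\gamma\geq1$.
Assume that $\sL_\xi$ has at least $\gamma$ negative eigenvalues for every
nonzero $\xi\in\sN$, and at least $\gamma+1$ for one $\xi\in\sN^c$. Then
for every neighborhood $U$ of $0$ in $M$, all CR functions on $U$ extend
holomorphically to a fixed neighborhood of the origin.
\end{thm}

We do not claim that this condition is optimal when $\gamma\geq2$.

The proofs begin by viewing a CR function as a local cohomology class, which
can be microlocalized at each conormal. A vanishing theorem of Kashiwara
and Schapira~\cite[Chapter 11]{KS1} shows that there is no obstruction at a
conormal with $\gamma+1$ negative eigenvalues. We include a proof of the
form of it that we need. This is one eigenvalue more than we have. At a
conormal with $\gamma$ negative eigenvalues, we express the obstruction as a
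Laplace transform over slices of $M$. Its vanishing propagates along the
cosets of $\sN^c$, in the manner of Hanges--Sj\"ostrand~\cite{HS} and
Hanges--Tr\`eves~\cite{HT}. These cosets are complex, and they have positive
dimension precisely because the point is not generic. Everything is thereby
reduced to a single complex conormal. If $\gamma=1$ and no complex conormal
has two negative eigenvalues, we prove that a nonexceptional quadric is of
finite type at all of its CR points, and we remove the last obstruction with
Bishop discs.

The paper is organized as follows. In \S\ref{sec:prelim}, we state the known
results that we use. In \S\ref{sec:examples}, we give the examples behind
the necessity in Theorem~\ref{thm:sharp}. In \S\ref{sec:quadrics}, we study
the CR orbits of quadrics. In \S\ref{sec:regular}, we prove the Laplace
criterion and the propagation result. In \S\ref{sec:extending}, we prove the
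three theorems, and in \S\ref{sec:applications}, we apply them to hulls and
CR maps.

\section{Preliminaries}\label{sec:prelim}

Let $S$ be the set of points where $M$ is not generic. It is the zero set of
the form $dZ=dZ_1\wedge\dots\wedge dZ_N$ restricted to $M$. A continuous
function $f$ is CR if and only if $d(f\,dZ)=0$ on $M\setminus S$.

\begin{prop}\label{prop:basic}
If $f$ is CR, then $d(f\,dZ)=0$ on all of $M$. Under the hypotheses of
Theorem~\ref{thm:main} or~\ref{thm:corank}, $S$ is nowhere dense near $0$,
and so it is the set of CR singularities.
\end{prop}

\begin{proof}
Let $\chi_\epsilon=\chi(|dZ|/\epsilon)$, where $\chi$ vanishes near $0$ and
equals $1$ on $[1,\infty)$. The forms
$d(\chi_\epsilon f\,dZ)=f\,d\chi_\epsilon\wedge dZ$ are locally uniformly
bounded and vanish outside $\{0<|dZ|\leq\epsilon\}$. So they tend to zero.

On an open set of constant corank, the Levi map takes values in $TM+iTM$
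modulo $TM$, and so it is killed by the complex conormals. If interior points
of $S$ accumulated at $0$, a limit would give a nonzero $\xi\in\sN^c$ such
that $\sL_\xi$ vanishes on a subspace of $\C^n$ of codimension less than
$\gamma$. The hypotheses of either theorem exclude this.
\end{proof}

For a cone $\Gamma_1\subset\R^d$, put
$\Gamma_1^*=\{\xi\in\sN:\langle\xi,\cdot\rangle\geq0\text{ on }\Gamma_1\}$.
In particular, $\Gamma^*=\{\xi:\sL_\xi\geq0\}$. We use three classical facts
about smooth \emph{generic} submanifolds.
\begin{enumerate}[(I)]
\item CR functions form an algebra that contains the inverse of each of its
nowhere zero elements. A holomorphic function on a wedge whose boundary
values vanish on a nonempty open subset of the edge is zero. See~\cite{BER}.

\item At a point of finite type, each CR function extends to some wedge
(Tumanov~\cite{Tumanov}). A CR function that extends to several wedges at a
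point extends to a wedge with any cone that is $\Subset$ the convex hull of
their cones (Ayrapetyan~\cite{Ayr}).

\item Let $\gamma=0$, let $\kappa$ be large, and let $\chi$ be a cutoff
function of small support that equals $1$ near $0$. Let $\Gamma_1$ be an open
convex cone. Suppose that, whenever $-i\sigma\cdot t\notin\Gamma_1^*$, the
FBI transform
\begin{equation*}
\int_{M\cap\{\Im z=0\}}\chi f\,
\exp\bigl(-i\zeta\cdot Z-\kappa\sqrt{\zeta\cdot\zeta}\,(Z-Z')^2\bigr)\,dZ
\end{equation*}
of the CR function $f$ is $O(e^{-c|\zeta|})$ for some $c>0$, for $Z'$ near
$0$ and $\zeta$ in a complex conic neighborhood of $(0,\sigma)$. Then $f$
extends to a wedge with any cone $\Gamma'\Subset\Gamma_1$. See \cite{BCT,BR},
and \cite[Chapter VII]{BER} for continuity up to the edge.
\end{enumerate}

We also use Sato's microlocalization, which is defined along any smooth
submanifold. Identify the conormal bundle of $M$ with $M\times\sN$ by means
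of $s$. Let $\mu$ be the conic complex of sheaves $\mu_M(\sO)$, pulled back
by $\xi\mapsto-\xi$. The following facts are \cite[Theorem 4.3.2]{KS2}.
For $U\subset M$ open, $H^j(U\times\sN,\mu)$ is the local cohomology group
$H^j_U(\sO)$. For $\xi\neq0$,
\begin{equation}\label{eq:stalk}
\mathcal H^j(\mu)_{(0,\xi)}=\varinjlim_K\ \mathcal H^j_K(\sO)_0,
\end{equation}
where $K$ runs over the \emph{$\xi$-admissible} sets. These are the closed
sets on which $\langle\xi,s\rangle\leq-c|s|$ near $0$, for some $c>0$.
Finally, let $\Gamma_1$ be a nonempty open convex cone. Let
$\sO(U,\Gamma_1)$ be the direct limit of $\sO(W)$ over the open sets $W$ that
contain, at each point of $U$ and for each $\Gamma'\Subset\Gamma_1$, a wedge
with cone $\Gamma'$. Then $H^d_{U\times\Gamma_1^*}(\mu)=\sO(U,\Gamma_1)$.
With $V=U\times(\sN\setminus\Gamma_1^*)$, we get the exact sequence
\begin{equation}\label{eq:exact}
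H^{d-1}(V,\mu)\longrightarrow\sO(U,\Gamma_1)\overset{b}{\longrightarrow}
H^d_U(\sO)\longrightarrow H^d(V,\mu).
\end{equation}

By Proposition~\ref{prop:basic}, a CR function $f$ on $U$ gives a
$\bar\partial$-closed current $f[M]^{0,d}$ supported on $M$, and hence a class
$[f]\in H^d_U(\sO)$. We say a nonzero $\xi\in\sN$ is \emph{regular} for $f$
if the image of $[f]$ in $\mathcal H^d(\mu)_{(0,\xi)}$ is zero. The regular
conormals form an open cone, and the notion is biholomorphically invariant.

The boundary value map $b$ is natural in the sheaf, and for the constant
sheaf it is the Thom isomorphism. Applying this to the map $\C_W\to\sO$ that
takes $1$ to $F$ gives the usual description of $b$. Namely, let $\psi$ be
the pullback by $s/|s|$ of a $(d-1)$-form of integral one on the unit sphere,
with support in $\Gamma_1$. Then $b(F)$ is the coboundary of the Dolbeault
class of $F\psi^{0,d-1}$ on the complement of $M$. If $F$ is continuous up to
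$M$, then Stokes' theorem gives
$\bar\partial(F\psi^{0,d-1})=F[M]^{0,d}$, for a suitable orientation. In
that case,
\begin{equation}\label{eq:bv}
b(F)=[F|_M].
\end{equation}

\section{Examples}\label{sec:examples}

In this section $M$ is the quadric \eqref{eq:quad}, with
$\bar\partial Q\not\equiv0$. Its CR singular set is $\{\bar\partial Q=0\}$.
Each example gives a CR function that extends to no wedge at $0$. The last two
are suggested by Examples 3.1 and 3.2 of~\cite{LNRSeveri}.

\begin{example}\label{ex:flat}
Suppose $\Gamma$ has empty interior. Then $\sL_\xi=0$ for some $\xi\neq0$.
For a suitable holomorphic quadratic form $q$, the polynomial $P=i\xi+q(z)$
is real on $M$. It is nonconstant on every open subset of $M$, since generic
points are dense. Take an even continuous function $g$ on $\R$ that vanishes
on a sequence of intervals tending to $0$, but on no neighborhood of $0$.
Then $g\circ P$ is CR, and by (I) it extends to no wedge.
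\end{example}

\begin{example}\label{ex:one}
Suppose $Q$ vanishes on $z_1=0$. Then $f=Q^2/z_1$ is locally $O(|z_1|)$. It is
CR off $z_1=0$, and so everywhere by a cutoff argument. An extension would
satisfy $z_1F=w^2$. But every wedge contains points with $z=0$ and $w\neq0$.
\end{example}

\begin{example}\label{ex:two}
Suppose $Q=R(\Im z_1,\Im z_2)$ as in case (2). The unit circle covers the
ellipse twice, so $Q$ has a continuous square root $f$. At each CR point, $f$
is a branch of $\sqrt w$, and so $f$ is CR. An extension would satisfy
$F^2=w$. But $R$ maps neighborhoods of $0$ onto neighborhoods of $0$, so every
wedge contains points with $w=0$.
\end{example}

\section{CR orbits of quadrics}\label{sec:quadrics}

Let $\gamma=1$. The form $\sL_{\tau w}$ has matrix
$A_\tau=(\tau A+\bar\tau A^*)/2$. This section deals with the quadrics for
which
\begin{equation}\label{eq:star}
\text{no $A_\tau$, $\tau\in\C$, has two negative eigenvalues.}
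\end{equation}
Let $S_Q=\{z\in\C^n:\bar\partial Q(z)=0\}$, a real linear subspace.

\begin{lemma}\label{lem:exceptional}
$Q$ is exceptional if and only if either $Q$ is holomorphic on some complex
hyperplane through $0$, or \eqref{eq:star} holds and $\dim_\R S_Q\geq2n-2$.
In particular, the exceptional forms make up a closed set.
\end{lemma}

\begin{proof}
The first alternative is case (1). In case (2), each $\Re(\tau R)$ with
$\tau\neq0$ is indefinite, so the second alternative holds.

Assume the second alternative holds and the first does not. Then $S_Q$
contains no complex hyperplane, so we may take
$S_Q=\{\Im z_1=\Im z_2=0\}$. On $S_Q$, the form $Q$ is holomorphic in
$z_3,\dots,z_n$, and thus it agrees with a holomorphic form $q$. At points of
$S_Q$, the differential of $Q-q$ is complex linear and kills $S_Q$, so it is
zero. Hence $Q-q=R(\Im z_1,\Im z_2)$. If $R$ vanished somewhere on the unit
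circle, it would have a real linear factor, and the first alternative would
hold. So the image of the circle is a possibly degenerate ellipse that misses
$0$. If it did not surround $0$, some $\Re(\tau R)$ would be negative
definite, contrary to \eqref{eq:star}.
\end{proof}

For the rest of this section, assume \eqref{eq:star} and the hypotheses of
Theorem~\ref{thm:main}. Since $\Gamma$ has interior, $A_1$ and $A_i$ are
linearly independent over $\R$.

\begin{lemma}\label{lem:planes}
For a dense set of complex 2-planes through $0$ in $\C^n$, the restrictions
of $A$ and $B$ to the plane, written as $2\times2$ matrices, satisfy $B\neq0$
and
\begin{equation}\label{eq:good}
v\neq0,\quad v^tBv=0\qquad\Longrightarrow\qquad
v^*Av\neq0,\quad\det(Av,A^*v)\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:star}, no $A_\tau$ is definite on a 2-plane. The numerical range
of a matrix is convex, so every 2-plane contains some $v\neq0$ with
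$v^*Av=0$.

We first show that $B\neq0$ on $\C^n$. By \eqref{eq:star}, each $A_\tau$ has
rank at most 2. By linear independence, one of them has rank 2. So in
suitable coordinates their span has a basis
\begin{equation*}
G=\begin{bmatrix}G_1&0\\0&0\end{bmatrix},\qquad
G'=\begin{bmatrix}G_2&Y\\Y^*&G_3\end{bmatrix},
\end{equation*}
with $G_1$ an invertible $2\times2$ matrix. The Schur complement in
$G+\epsilon G'$ vanishes, that is,
$G_3=\epsilon Y^*(G_1+\epsilon G_2)^{-1}Y$ for small $\epsilon\neq0$. Therefore
\begin{equation*}
G_3=0,\qquad Y^*G_1^{-1}Y=0,\qquad Y^*G_1^{-1}G_2G_1^{-1}Y=0 .
\end{equation*}
If $Y\neq0$, let $v$ be a nonzero column of $G_1^{-1}Y$. If $Y=0$, take a
nonzero $v\in\C^2\times\{0\}$ with $v^*Av=0$. In both cases $z^*Az$ vanishes on
$\C v\oplus\C^{n-2}$. As $Q$ is not exceptional, $B\neq0$.

Thus $z^tBz=0$ defines a hypersurface in $\mathbb P^{n-1}$. Suppose $z^*Az$
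vanishes on an open subset of one of its irreducible components. By
polarization, it vanishes on the span of this component. Since $A\neq0$, the
component is then a hyperplane, and $Q$ is holomorphic on it, which is
excluded. So the set $\{z^tBz=z^*Az=0\}\subset\mathbb P^{n-1}$ has real
dimension at most $2n-5$, and almost every projective line misses it. Also,
$A_1$ and $A_i$ remain independent on almost every plane.

Restrict to a plane with both properties. Then $B\neq0$ by the first
paragraph, and $v^tBv=0$ implies $v^*Av\neq0$. Multiply $A$ by a scalar so
that $v^*Av=1$. If $Av$ and $A^*v$ were dependent, they would be equal, and
$A_iv=0$. Then $A_i$ has rank one, so
$\epsilon A_1\pm A_i$ is positive definite for one sign and small
$\epsilon>0$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{prop}\label{prop:type}
$\Mq$ is of finite type at every point with $z\notin S_Q$.
\end{prop}

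\begin{proof}
Let $\Sigma$ be the local CR orbit of such a point $p$. It is a real-analytic
CR submanifold of CR dimension $n-1$, and we must show that it is open.

\begin{claim}
Let $\sigma\in\R^k$, and let $\Phi(z,w)$ be holomorphic. If
$\Phi-\sigma\cdot t$ vanishes on $\Sigma$, then $\Phi_w$ is constant on
$\Sigma$ near $p$. If $\sigma=0$, this constant is zero.
\end{claim}

Choose coordinates so that the $(z_1,z_2)$-plane is as in
Lemma~\ref{lem:planes} and $(Q_{\bar z_1},Q_{\bar z_2})\neq0$ at $p$. Let $X$ be
the CR vector field whose $z$-part is
$Q_{\bar z_2}\partial_{\bar z_1}-Q_{\bar z_1}\partial_{\bar z_2}$. Since
$\bar X\bar t=0$, we have $\bar Xt=2i\bar XH$. Write $\nabla$ for the gradient
in $z_1,z_2$. On $\Sigma$,
\begin{equation*}
0=\bar X(\Phi-\sigma\cdot t)
=\det\bigl(\nabla\Phi+\Phi_w\nabla Q-2i\nabla(\sigma\cdot H),\
\nabla\bar Q\bigr).
\end{equation*}
The right side is a polynomial in $\bar z$ whose coefficients are
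holomorphic in $(z,w)$, and hence are killed by $X$. All of its
$X$-derivatives vanish on $\Sigma$.

Fix a point of $\Sigma$, freeze $z,w,\bar z_3,\dots,\bar z_n$ there, and treat
$u=(\bar z_1,\bar z_2)$ as an independent variable. We get a polynomial in $u$
that vanishes on a complex integral curve of $X$, which lies in the conic
$Q=w$. This polynomial and $Q-w$ therefore have a common factor. So their
homogeneous parts of degree two,
\begin{equation*}
\Phi_w\det(A^tu,\bar Au)-2i\det\bigl((\sigma\cdot H)^tu,\bar Au\bigr)
\qquad\text{and}\qquad u^t\bar Bu,
\end{equation*}
have a common nontrivial zero. Here all matrices are restricted to the plane.
The second form vanishes on at most two lines, and by \eqref{eq:good} the
coefficient of $\Phi_w$ is nonzero on them. Hence $\Phi_w$ takes at most two
values on $\Sigma$, and both are zero if $\sigma=0$. This proves the claim.

Suppose first that $k=0$. Let $Y$ be the intrinsic complexification of
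$\Sigma$, so that $\dim_\C Y=\dim\Sigma-(n-1)$. By the claim,
$\partial/\partial w\in T_pY$. The projection of $T_pY$ to $\C^n$ thus has
complex dimension $\dim\Sigma-n$. The projection is injective on $T_p\Sigma$,
so $\dim\Sigma\leq2(\dim\Sigma-n)$. That is, $\dim\Sigma\geq2n$, as required.

Now let $k$ be arbitrary. The CR bundle is spanned by vector fields that
commute with translations in $x$ and project to CR vector fields of
$M'=\{w=Q\}\subset\C^{n+1}$. By the case $k=0$, the projection
$\Sigma\to M'$ is a submersion. The flows commute with the translations, so
the tangent space to its fibers is a fixed subspace $E\subset\R^k$. Suppose
$\sigma\neq0$ is orthogonal to $E$. Then $\sigma\cdot t|_\Sigma$ descends to a
real-analytic CR function on $M'$. By Severi's theorem, it is the restriction
of a holomorphic function $\Phi(z,w)$. By the claim, $\Phi=\tau w+\Phi_0(z)$.
Hence $\sigma\cdot H-\Im(\tau Q)=\Im\Phi_0$ is pluriharmonic. This puts
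$\Gamma$ in a hyperplane, a contradiction. So $E=\R^k$, and $\Sigma$ is open.
\end{proof}

\section{Propagating regularity}\label{sec:regular}

In this section $\gamma\geq0$ is arbitrary, and $f$ is a CR function near $0$.
Let $\sU$ be the open set of nonzero $\xi\in\sN$ for which $\sL_\xi$ has at
least $\gamma$ negative eigenvalues.

We start with a version with parameters of Martineau's description of local
cohomology by analytic functionals. Let $\Omega\subset\C^{N-d}$ be a ball, and
let $X=\C^d\times\Omega$ have coordinates $(y,a)$. Let $\sE$ be the sheaf of
distributions on $X$ that are holomorphic in $y$. It is resolved by the forms
in $d\bar y$ with distribution coefficients. A form of degree $d$ whose
support is bounded in $y$ acts on an entire function $\varphi(y)$ by
integration against $\varphi\,dy$. The result is a distribution in $a$, and
this action passes to cohomology with such supports.

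\begin{lemma}\label{lem:convex}
Let $L\subset K$ be closed bounded subsets of $X$ whose fibers over $\Omega$
are convex.
\begin{enumerate}[(a)]
\item $H^j_K(X,\sE)=0$ for $j<d$. A class in $H^d_K(X,\sE)$ that kills all
entire functions of $y$ is zero.
\item $H^j_{K\setminus L}(\sO)=0$ for $j<d$, and
$H^d_{K\setminus L}(\sO)\to H^d_{K\setminus L}(\sE)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In a convex open subset of $\C^d$, a compactly supported
$\bar\partial$-closed $(0,j)$-form has a compactly supported primitive if
$j<d$, or if $j=d$ and the form kills the entire functions. This is Serre
duality together with Runge's theorem. The same holds with a distribution
parameter: regularize in $y$ by a convolution homotopy, and then apply a
bounded linear solution operator in $L^2$.

Let $O\subset X$ be open and bounded with convex fibers. Write $H^j[O]$ for the
cohomology of $\sE$ with supports that are closed in $X$ and contained in $O$.
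By a partition of unity in $a$, both assertions of (a) hold for $H^j[O]$. Let
$O_\nu$ be the fiberwise convex hull of the $1/\nu$-neighborhood of $K$. The
interiors of the sets $X\setminus O_\nu$ exhaust $X\setminus K$, so there are
exact sequences
\begin{equation*}
0\to{\varprojlim}^1H^{j-1}[O_\nu]\to H^j_K(X,\sE)\to
\varprojlim H^j[O_\nu]\to0 .
\end{equation*}
This proves (a). In particular, $H^d_L(X,\sE)\to H^d_K(X,\sE)$ is injective.
The long exact sequence of the pair then gives $H^j_{K\setminus L}(\sE)=0$ for
$j<d$. Part (b) follows, since the $\bar\partial_a$-complex resolves $\sO$ by
direct sums of copies of $\sE$.
\end{proof}

Let $\xi\in\sU$. After a linear change, write
$z=(z',a)\in\C^\gamma\times\C^{n-\gamma}$, with $\sL_\xi$ negative definite on
$\{a=0\}$. Let $D_a$ be the part of the slice of $M$ at $a$ that lies over a
fixed closed ball centered at $0$ in the variables $(z',x)$. It has real
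dimension $d$. Holomorphic coordinates $(y,a)$ with
$y=(z',t,w)+O(|Z|^2)\in\C^d$ form a chart \emph{adapted} to $\xi$ if the
Hessian of $\Re(\xi\cdot y)$ in $(z',x)$ is negative definite on $D_0$. Here
$\xi$ is identified with its vector of coefficients.

Adapted charts exist. The quadratic part of $\Re\xi$ on $D_0$ is
$\sL_\xi(z')+\Re q(z',x)$ for a holomorphic quadratic form $q$. So we may take
a small ball and
\begin{equation}\label{eq:chart}
y=(z',t,w)-\bigl(q(z',t)+t\cdot t\bigr)e,\qquad\text{where }\xi\cdot e=1 .
\end{equation}
A chart adapted to $\xi$ is adapted to all nearby conormals, and in it
$\Re(\xi\cdot y)<0$ on $D_0\setminus\{0\}$.

Let $\chi(z',x)$ be a cutoff function in the ball that equals $1$ near $0$.
For entire $\varphi$ and $\eta\in\C^d$, put
\begin{equation*}
\ell_a(\varphi)=\int_{D_a}\chi f\varphi\,dy,\qquad
g(\eta,a)=\ell_a(e^{\eta\cdot y}),\qquad
\phi(\eta,a)=\max_{D_a}\Re(\eta\cdot y).
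\end{equation*}
For $\lambda>0$, we have
\begin{equation}\label{eq:bounds}
|g(\lambda\eta,a)|\leq Ce^{\lambda\phi(\eta,a)},\qquad
|\bar\partial_a\ell_a(\varphi)|\leq
C\sup_{D_a\cap\,\operatorname{supp}d\chi}|\varphi| .
\end{equation}
The second estimate comes from integrating the identity
$d(\chi f\varphi\,dZ)=f\varphi\,d\chi\wedge dZ$ over the slices.

\begin{prop}\label{prop:criterion}
If $\xi\in\sU$, then $\mathcal H^j(\mu)_{(0,\xi)}=0$ for $j<d$. In any chart
adapted to $\xi$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\xi$ is regular for $f$.
\item There is a compact set $L\subset\{\Re(\xi\cdot y)<0\}$ such that
$|\ell_a(\varphi)|\leq C\sup_L|\varphi|$ for all entire $\varphi$ and all $a$
near $0$.
\item There is a $c>0$ such that $|g(\lambda\eta,a)|\leq Ce^{-c\lambda}$ for all
$\lambda>0$ and all $(\eta,a)$ near $(\xi,0)$.
\end{enumerate}
In (b), $L$ can be chosen in any convex neighborhood of $D_0$.
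\end{prop}

\begin{proof}
Assume $|\xi|=1$. For small $\epsilon>0$ and any $r>0$, let $K=K(\epsilon,r)$ be
the set with the compact convex fibers
\begin{equation*}
K_a=\operatorname{conv}D_a+\{\,y:\Re(\xi\cdot y)\leq-\epsilon|y|,\ |y|\leq r\,\}.
\end{equation*}
We check that, as $\epsilon\to0$, these sets are cofinal in \eqref{eq:stalk}.
For $(y,a)$ near $0$, write $y=y^0+\nu$, with $y^0$ the nearest point of $D_a$.
Then $s=\nu+o(|\nu|)$ as $(y,a)\to0$, where $\R^d$ is identified with
$i\R^k\times\C^\gamma$. So near $0$, every admissible set lies in $K$ once
$\epsilon$ is small.

Conversely, let $y\in K_a$ with $\nu\neq0$. Let $\xi'=\xi+o(1)$ be the
projection of $\xi$ to the conormal space of $D_a$ at $y^0$, and put
$\eta=\xi'+\epsilon\bar\nu/(2|\nu|)$. The function $\Re(\eta\cdot y)$ is concave
in the parameters of $D_a$ and is critical at $y^0$. Since
$|\eta-\xi|\leq\epsilon$, its maximum over all of $K_a$ is attained at $y^0$.
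Thus $\Re(\eta\cdot\nu)\leq0$, and so $\Re(\xi\cdot\nu)\leq-\epsilon|\nu|/3$ near
$0$. Hence $K$ is admissible.

Put $K^\delta=K\cap\{\Re(\xi\cdot y)\leq-\delta\}$. As $\delta\to0$ and $\Omega$
shrinks to $0$, the sets $K\setminus K^\delta$ run through a neighborhood basis
of $0$ in $K$. So Lemma~\ref{lem:convex}(b) gives the vanishing for $j<d$. It
also shows that regularity can be tested with $\sE$ in place of $\sO$. The
component of $\chi f[M]^{0,d}$ that is free of $d\bar a$ defines a class
$[\ell]\in H^d_K(X,\sE)$. This class acts on entire functions as $\ell_a$ does,
and near $0$ it is the image of $[f]$. We conclude that $\xi$ is regular if and
only if $[\ell]$ comes from $H^d_{K^\delta}(X,\sE)$ for some $\epsilon$,
$\delta$, and $\Omega$. This is true for each $r$.

(a) $\Rightarrow$ (b). Take $r$ small. On entire functions, $\ell_a$ agrees with
a distribution supported in a small neighborhood of $K^\delta$. So near $a=0$,
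a fixed negative Sobolev norm of $a\mapsto\ell_a(\varphi)$ is at most
$C\sup_L|\varphi|$, for a set $L$ of the required kind. Enlarge $L$ to contain
$D_a\cap\operatorname{supp}d\chi$ for small $a$. The second estimate in
\eqref{eq:bounds} and the interior estimate for $\bar\partial_a$ now give (b).

(b) $\Rightarrow$ (a). Let $L'\subset\{\Re(\xi\cdot y)<0\}$ be a compact
neighborhood of $L$. On entire functions, $\ell_a$ is represented by a function
$m_a\in L^2(L')$ of least norm, which is bounded and weakly continuous in $a$.
For small $\epsilon,\delta,\Omega$ and large $r$, we have
$L'\times\Omega\subset K^\delta$. By Lemma~\ref{lem:convex}(a), $[\ell]=[m]$ in
$H^d_K(X,\sE)$.

It is clear that (b) implies (c). Assume (c). Outside a conic neighborhood of
$\xi$, we still have $|g(\eta,a)|\leq Ce^{C|\eta|}$. If $c'>0$ is small and $r'$
is large, then $L=\{\Re(\xi\cdot y)\leq-c',\ |y|\leq r'\}$ therefore satisfies
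\begin{equation*}
|g(\eta,a)|\leq C\exp\max_L\Re(\eta\cdot y)\qquad\text{for all }\eta\in\C^d .
\end{equation*}
By the Ehrenpreis--Martineau theorem \cite[Theorem 4.5.3]{Hormander}, such an
estimate implies that $\ell_a$ is bounded by the supremum over any neighborhood
of $L$. The bound is uniform in $a$ by the uniform boundedness principle. This
is (b).
\end{proof}

\begin{lemma}\label{lem:extra}
If $\sL_\xi$ has at least $\gamma+1$ negative eigenvalues, then $\xi$ is
regular.
\end{lemma}

\begin{proof}
Arrange that $\sL_\xi$ is negative definite in the variables $(z',a_1)$, and
let $q$ in \eqref{eq:chart} include the terms in $a_1$. Then $\phi(\xi,a)<0$ on
a small circle $|a_1|=\delta$, $a_2=\dots=a_{n-\gamma}=0$. Apply the
Cauchy--Pompeiu formula in $a_1$ to $g(\lambda\eta,a)$, for $(\eta,a)$ near
$(\xi,0)$. By \eqref{eq:bounds}, both the boundary integral and the area
integral decay exponentially in $\lambda$.
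\end{proof}

\begin{lemma}\label{lem:propagation}
If one point of a connected component of $\sU\cap(\xi_0+\sN^c)$ is regular,
then all of its points are regular.
\end{lemma}

\begin{proof}
It suffices to prove this for a ball $\mathcal B$ in the coset that is so small
that one chart is adapted to all points of $\overline{\mathcal B}$. Let
$\xi_1\in\mathcal B$ be regular. For small $\theta\in\C^d$ and small $a$,
consider the plurisubharmonic function
\begin{equation*}
\xi\longmapsto\log\bigl|g\bigl(\lambda(\xi+\theta),a\bigr)\bigr|,
\qquad\xi\in\mathcal B .
\end{equation*}
It is at most $C-c\lambda$ on a fixed neighborhood of $\xi_1$. Since
$\phi(\xi,0)=0$ on $\overline{\mathcal B}$, it is at most $C+\beta\lambda$ on
$\mathcal B$, where $\beta\to0$ as $(\theta,a)\to0$. At a given
$\xi\in\mathcal B$, the two-constants theorem bounds it by
$C+(\beta-\omega c)\lambda$, where $\omega>0$ does not depend on
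$\theta$, $a$, or $\lambda$. So Proposition~\ref{prop:criterion}(c) holds at
$\xi$.
\end{proof}

\section{Extending continuous CR functions}\label{sec:extending}

When \eqref{eq:star} holds, Lemma~\ref{lem:extra} gives no regular complex
conormal. We find one using the discs of Bishop~\cite{Bishop}; see also
Kenig--Webster~\cite{KW}.

\begin{lemma}\label{lem:discs}
Let $D\subset\C\times\C^k\times\C$ be a graph over $|z_1|^2+|x|^2\leq4$ that is
sufficiently close in $C^\infty$ to the model $w=-|z_1|^2$, $\Im t=0$. Then
there are analytic discs $\Delta_{r,x}$ attached to $D$, for $0\leq r\leq1$ and
$|x|\leq1$, with $\Delta_{0,x}$ constant. The map
$(r,x,\zeta)\mapsto\Delta_{r,x}(\zeta)$ is $C^1$ for $|\zeta|\leq1$, depends
continuously in $C^1$ on $D$, and equals $(r\zeta,x,-r^2)$ for the model.
\end{lemma}

\begin{proof}
On the model, $dz_1\wedge dt\wedge dw$ vanishes transversally along $z_1=0$. So
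the complex tangencies of $D$ form a graph over $x$. Move the point over $x$ to
$0$, and put its tangent space in standard position by a complex linear map
that is close to the identity and smooth in $x$. Then substitute
$(rz_1,r^2t,r^2w)$ for $(z_1,t,w)$. The equations become $w=-|z_1|^2+E$ and
$\Im t=E'$. Here $E$ and $E'$ are small, and they are smooth in all variables
and parameters, up to $r=0$.

Let $T$ be harmonic conjugation on the unit circle. Seek a boundary curve with
$z_1=\zeta e^{u+iTu}$ and $\Re t=u'$, where $u$ and $u'$ are real. It bounds an
analytic disc if
\begin{equation*}
e^{2u}=1+\Re E+T\Im E,\qquad u'=-TE',
\end{equation*}
with $E$ and $E'$ evaluated along the curve. The implicit function theorem in
$C^{1,1/2}$ solves this system near $(u,u')=0$. Now undo the changes of
variables.
\end{proof}

The deformation of the slice in the next proof is a device from the theory of
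removable singularities; see Merker--Porten~\cite{MP}.

\begin{prop}\label{prop:start}
Assume \eqref{eq:star} and the hypotheses of Theorem~\ref{thm:main}. Then for
each CR function $f$ near $0$, some conormal in $\sN^c\cap\sU$ is regular.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:planes}, there is a $v$ with $v^tBv=0$ and $v^*Av\neq0$. Make
$v$ the first coordinate vector, and write $z=(z_1,a)$. Rescale $w$, add to $t$
a multiple of $w$, and absorb the pluriharmonic terms of $h$ and the
holomorphic terms of $Q$. We may then assume that the quadratic parts of
$h(z,0)$ and $\rho(z,0)$ are $H$ and $Q$, with $H(z_1,0)=0$ and
$Q(z_1,0)=-|z_1|^2$. We show that $\xi=w$ is regular.

Substituting $(\delta z,\delta^2t,\delta^2w)$ for $(z,t,w)$ does not affect this
assertion. So we may take $M$ as close to $\Mq$ in $C^\infty$ on compact sets as
we wish. Let $D_a$ be the slice over $|z_1|^2+|x|^2\leq4$, let $\chi=1$ for
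$|z_1|^2+|x|^2\leq3$, and let $y=(z_1,t,w-t\cdot t)$. On the central slice of the
quadric, $\Re(\xi\cdot y)=-|z_1|^2-|x|^2$. So this chart is adapted.

\begin{claim}
Suppose $M$ is close to $\Mq$ and $(\eta,a)$ is close to $(\xi,0)$. If $M$ is
generic and of finite type at all points of $D_a$, then
$|g(\lambda\eta,a)|\leq Ce^{-\lambda/6}$, with $C$ independent of $\eta$ and $a$.
\end{claim}

For $p\in D_a$, let $\Gamma_p$ be the union of the cones of the wedges at $p$ to
which $f$ extends. By (II), it is a nonempty convex cone. The set of pairs
$(p,e)$ with $e\in\Gamma_p$ is open, so a partition of unity gives a smooth
section $e(p)\in\Gamma_p$. By (I), the local extensions agree in the direction
$e$. For small $\kappa>0$, they define a holomorphic function $F$ near the
deformed slice $D_a^\kappa=\{s=\kappa e\}$. As $\kappa\to0$, the restriction of
$F$ to $D_a^\kappa$ tends uniformly to $f$.

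Attach the discs of Lemma~\ref{lem:discs} to $D_a^\kappa$. They shrink to points
as $r\to0$. By the continuity principle, they lift to the envelope of
holomorphy of a neighborhood of $D_a^\kappa$. So the values of $F$ on the
boundary of each disc extend holomorphically to the disc. Letting
$\kappa\to0$, the same holds for $f$ and the discs $\Delta_{r,x}$ attached to
$D_a$.

Let $\Psi\colon[0,1]\times\{|x|\leq1\}\times\{|\zeta|=1\}\to D_a$ be the map
given by their boundaries. Then $\Psi^*dy=J\,dr\wedge dx\wedge d\zeta$, where the
Jacobian $J$ extends holomorphically in $\zeta$. Let $\deg$ be the degree of
$\Psi$, viewed as a function on $D_a$. By Cauchy's theorem,
\begin{equation*}
\int_{D_a}\deg\cdot f\varphi\,dy=\int\Psi^*(f\varphi\,dy)=0
\qquad\text{for entire }\varphi .
\end{equation*}
The map $\Psi$ is close to that of the model, and the image of $r=0$ has
codimension 2. So with a suitable orientation, $\deg=1$ almost everywhere on
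$|z_1|^2+|x|^2\leq1/4$. The $L^1$ norm of $\deg$ is uniformly bounded. Hence
$\ell_a(\varphi)=\int(\chi-\deg)f\varphi\,dy$ is an integral over a set on which
$\Re(\eta\cdot y)\leq-1/6$. This proves the claim.

By Lemma~\ref{lem:exceptional}, $\dim S_Q\leq2n-3$. So the projection of $S_Q$ to
the $a$-space is a proper real subspace. Choose a vector $a^0$ and a closed arc
$I$ of the unit circle, of normalized length $\omega>0$, such that $Ia^0$ misses
this subspace. Consider the points $a=\theta+\epsilon\zeta a^0$ with
$|\zeta|\leq1$.

First fix $\epsilon>0$ small. Then take $M$ close to $\Mq$ and $(\eta,\theta)$
close to $(\xi,0)$. We obtain $\phi(\eta,a)\leq\omega/12$ for $|\zeta|\leq1$.
Being generic and of finite type on a compact set is an open condition. So by
Proposition~\ref{prop:type}, the claim applies for $\zeta\in I$. By
\eqref{eq:bounds} and the Cauchy transform, $g(\lambda\eta,a)$ differs by
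$O(e^{-\lambda/6})$ from a holomorphic function $\tilde g(\zeta)$. Thus
$\tilde g$ is $O(e^{-\lambda/6})$ on $I$ and $O(e^{\omega\lambda/12})$ on the
circle. The submean inequality for $\log|\tilde g|$ gives
$g(\lambda\eta,\theta)=O(e^{-\omega\lambda/12})$. By
Proposition~\ref{prop:criterion}, $\xi$ is regular.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:corank}]
In both theorems $\sU=\sN\setminus\Gamma^*$. In the second, $\Gamma^*=\{0\}$ and
$\Gamma=\R^d$. Let $f$ be a CR function on $U$.

\textbf{Step 1.} \emph{Every $\xi\in\sU$ is regular.}
By Lemma~\ref{lem:extra} or Proposition~\ref{prop:start}, some
$\xi_0\in\sN^c\cap\sU$ is regular. The regular points of $\sU$ form an open
cone, so they include $\xi+\lambda\xi_0$ for large $\lambda$. By
Lemma~\ref{lem:propagation}, it remains to see that
$(\xi+\sN^c)\setminus\Gamma^*$ is connected. This is clear if
$\Gamma^*=\{0\}$. Otherwise $\gamma=1$, and the coset is a real 2-plane. Since
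$\Gamma$ has interior, $\Gamma^*$ contains no line. The complement of a closed
convex set without lines in a plane is connected.

\textbf{Step 2.} \emph{Construction of the extension.}
Choose open convex cones
$\Gamma'\Subset\Gamma_2\Subset\Gamma_1\Subset\Gamma$. If $\Gamma=\R^d$, take them
all equal to $\R^d$. Let $\Theta$ be the closure of the set of unit vectors in
$\sN\setminus\Gamma_1^*$. It is a compact subset of $\sU$. By
Proposition~\ref{prop:criterion}, $\mu$ has no cohomology below degree $d$ on
$\{0\}\times\Theta$. So $H^d(\{0\}\times\Theta,\mu)$ is the space of sections of
$\mathcal H^d(\mu)$, and by Step 1 the image of $[f]$ in it is zero.

The cohomology of a compact set is the direct limit of that of its
neighborhoods, and $\mu$ is conic. So $[f]$ vanishes on
$U_1\times(\sN\setminus\Gamma_1^*)$ for some neighborhood $U_1$ of $0$ in $M$. By
\eqref{eq:exact}, $[f]=b(F)$ for some $F\in\sO(U_1,\Gamma_1)$.

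\textbf{Step 3.} \emph{Continuity at generic points.}
Let $p\in U_1\setminus S$, and use coordinates \eqref{eq:M} centered at $p$, where
the corank is $0$. Every unit conormal $\xi\notin\Gamma_1^*$ at $p$ is regular.
Apply Proposition~\ref{prop:criterion}(b) in the chart
$y=t-\kappa(t\cdot t)e$, where $\xi\cdot e=1$ and $\kappa$ is large. Take $L$
inside a ball in this chart. The estimate then holds for all functions that are
holomorphic on that ball.

For $z$ and $Z'$ near $0$ and $\zeta/|\zeta|$ near $(0,\sigma)$, the exponent in
(III) is $|\zeta|$ times a function that is uniformly close to $\xi\cdot y$. So
the integrals over the slices with $z$ near $0$ decay exponentially. For the
remaining real $z$, the Gaussian factor gives such decay. By (III), $f$ has an
extension $\tilde F$ to a wedge at $p$ with cone $\Gamma_2$.

By \eqref{eq:bv}, $b(\tilde F)=[f]=b(F)$ near $p$. Over generic points,
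Proposition~\ref{prop:criterion} shows that the first group in
\eqref{eq:exact} is zero, so $b$ is injective. Hence $F=\tilde F$ near $p$. Thus
$F$ is continuous up to $U_1\setminus S$ in the directions $\overline{\Gamma'}$,
with boundary value $f$.

\textbf{Step 4.} \emph{A uniform wedge and a bound.}
After shrinking $U$, it suffices to treat the Banach algebra $\mathcal A$ of
bounded CR functions on $U$. Let $W_j=W(\Gamma',1/j)$, and define $W_j^+$ in the
same way using $\overline{\Gamma'}$. Consider the pairs $(f,F)$ where
$f\in\mathcal A$ and $F$ is holomorphic on $W_j$, continuous on
$W_j^+\setminus S$, and equal to $f$ on the generic part of the edge. With
locally uniform convergence for $F$, these pairs form a Fr\'echet space
$\mathcal A_j$.

The images of the projections $\mathcal A_j\to\mathcal A$ cover $\mathcal A$. By
the Baire category and open mapping theorems, one of the projections is onto.
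For this $j$, the map $f\mapsto F$ is well defined and multiplicative, by (I)
and Proposition~\ref{prop:basic}. So evaluation at a point of $W_j$ is a
character of $\mathcal A$, and
\begin{equation}\label{eq:max}
\sup_{W_j}|F|\leq\sup_U|f| .
\end{equation}
If $\Gamma=\R^d$, then $F$ is holomorphic near $0$ and equals $f$ on a dense
subset of the edge, and we are done. This covers Theorem~\ref{thm:corank}.

\textbf{Step 5.} \emph{Continuity at CR singular points.}
Apply \eqref{eq:max} to $f-f(0)$, with $U$ shrinking to $0$. By uniqueness of
the extension, $F$ tends to $f(0)$ at the origin. At a point $p\in S$ near $0$,
the corank is again one, and the quadric model and the Levi map are close to
those at $0$. By Lemma~\ref{lem:exceptional}, the hypotheses of
Theorem~\ref{thm:main} hold at $p$, and $\Gamma_2$ is $\Subset$ the Levi cone at
$p$. So the same argument applies at all $p\in S$ in a neighborhood of $0$ that
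does not depend on $f$. It shows that $F$ tends to $f(p)$ at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Theorem~\ref{thm:main} gives (a) $\Rightarrow$ (b), and
(b) $\Rightarrow$ (c) is immediate. Examples~\ref{ex:flat}, \ref{ex:one},
and~\ref{ex:two} give (c) $\Rightarrow$ (a).
\end{proof}

\section{Hulls and CR maps}\label{sec:applications}

Hulls at CR singularities are usually produced from elliptic complex
tangencies. The next result has no such hypothesis.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main} or~\ref{thm:corank}, the
polynomial hull of each compact neighborhood of $0$ in $M$ contains a wedge
$W(\Gamma',\delta)$ for every $\Gamma'\Subset\Gamma$. If $\Gamma=\R^d$, it
contains a neighborhood of the origin.
\end{cor}

\begin{proof}
Apply \eqref{eq:max} to holomorphic polynomials.
\end{proof}

When $\Gamma=\R^d$, the CR structure at the generic points determines the
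embedded germ at the singularity.

\begin{cor}
Suppose $M,M'\subset\C^N$ each satisfy the hypotheses of
Theorem~\ref{thm:corank}, or those of Theorem~\ref{thm:main} with
$\Gamma=\R^d$. Let $f\colon(M,0)\to(M',0)$ be a germ of a homeomorphism such that
the components of $f$ and $f^{-1}$ are CR functions. Then $f$ is the restriction
of a biholomorphism of $(\C^N,0)$.
\end{cor}

\begin{proof}
The maps $f$ and $f^{-1}$ extend to holomorphic germs $F$ and $G$. The map
$G\circ F$ is the identity on $M$. As $M$ has generic points arbitrarily close
to $0$, it is the identity near $0$ in $\C^N$.
\end{proof}

\end{document}
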